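# Item pricing versus buy-many mechanisms: a St. Petersburg proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chawla, Teng and Tzamos proved that a Sybil-proof (buy-many) mechanism for $n$ items earns at most $O(\log n)$ times the revenue of the best item pricing, for every distribution over monotone valuations. We give a short proof of the full theorem, including its harder, non-adaptive case. The new observation is that a non-adaptive buyer can do as well as if she faced item prices doubled a geometric number of times. The proof uses one family of item prices and no case analysis. It also improves the factor from $4\ln n+O(1)$ to $(1+o(1))\ln n$, which is asymptotically optimal.

## 1. The theorem

We use the model of [2]. A seller has $n$ items and one buyer. The buyer's valuation $v:2^{[n]}\to[0,\infty)$ is monotone and is drawn from an arbitrary distribution $\mathcal D$.

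A *lottery* $\lambda$ is a distribution over subsets of $[n]$. Write
$$v(\lambda)=\mathbb E_{S\sim\lambda}\,v(S),\qquad x_i(\lambda)=\Pr_{S\sim\lambda}[i\in S].$$
A *pricing* $p$ gives each lottery a nonnegative price. The buyer chooses a lottery $\lambda_v$ maximizing $v(\lambda)-p(\lambda)$, and the revenue is $\mathrm{Rev}(p)=\mathbb E_{v\sim\mathcal D}\,p(\lambda_v)$.

A *basket* is a finite, possibly empty, multiset of lotteries. A buyer who purchases a basket pays the sum of the prices and receives the union of independent draws. She chooses the whole basket before seeing any draw.

The pricing is *Sybil-proof* if, for every basket, some single lottery costs no more and can be coupled with the basket so that it always delivers a superset. We use only this immediate consequence:

> **(B)** No basket gives the buyer more expected utility than $\lambda_v$.

An *item pricing* $q=(q_1,\dots,q_n)$ sells each set $T$ at price $q(T)=\sum_{i\in T}q_i$. Let $\mathrm{SRev}$ be the supremum of the revenue over item pricings. Ties may be broken by any measurable rule.

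**Theorem 1** (Theorem 1.1 of [2], with an explicit constant). *For every $\mathcal D$ and every Sybil-proof pricing $p$,*
$$\mathrm{Rev}(p)\le\bigl(4\lceil\log_2 n\rceil+8\bigr)\,\mathrm{SRev}.$$

A pricing is *adaptively* Sybil-proof if it also withstands buyers who see each draw before making the next purchase. Such pricings form a subclass of the Sybil-proof ones, so Theorem 1 covers them too.

## 2. Previous work and what is new

Briest, Chawla, Kleinberg and Weinberg [1] proved an $O(\log n)$ bound for unit-demand buyers, together with a matching $\Omega(\log n)$ lower bound. Chawla, Teng and Tzamos [2] extended the upper bound to all monotone valuations. They also proved a separate lower bound on description complexity, which we do not revisit.

For adaptively Sybil-proof pricings, the proof in [2] is already short and gives the factor $2\ln(2n)$. It prices each item at its cheapest cost per unit of probability, and then scales this price vector $q$ at random. An adaptive buyer can repeat a lottery until the item appears, so her utility under $p$ is at least her utility under $q$.

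The later papers [3, 4] work with the adaptive definition. Ben-Moshe, Hart and Nisan [5, Appendix A.2] give a detailed account of the scaling argument. To my knowledge, the simplest previous proof of the full, non-adaptive theorem is the one in [2, Section 3.3].

**The obstacle.** For a non-adaptive buyer, the utility comparison fails even if $q$ is multiplied by a large constant. Take one item and a number $V>1$, and charge $\min\{\ln\frac1{1-x},V\}$ for receiving the item with probability $x$. This pricing is Sybil-proof and has $q=1$. A buyer of value $V$ chooses $x=1-1/V$ and pays $\ln V$. Since $V$ is arbitrary, no fixed bounded range of multiples of $q$ recovers a constant fraction of her payment.

Both [1] and [2] overcome this obstacle with a second family of item pricings. In [2], the buyer aims at one set $T$ and repeats her purchases about $\log\bigl(nv(T)/q(T)\bigr)$ times. The proof splits into cases according to the size of this number. When it is large, the loss is recovered by charging $2^{a+n}q(T')$ per item, where $T'$ is a uniformly random set and $a$ is geometric. A separate revenue estimate for this family is then combined with an envelope-theorem estimate for the first. The resulting factor is $2\ln(8n^2)+8=4\ln n+O(1)$.

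**What is new.**

1. **A simpler proof.** Our buyer makes one attempt at each of the sets she would demand as item prices keep doubling. The resulting inequality, Lemma 2, replaces the valuation-dependent repetition count, the case split, the second family of pricings and its revenue estimate.
2. **A single price vector suffices.** A scalar multiple of $q$ achieves the bound in the non-adaptive model too. The guarantee holds buyer by buyer, for a random scale whose law depends only on $n$.
3. **The optimal leading constant.** The same lemma gives the factor $\ln n+2\ln\ln n+O(1)$ (Theorem 3).

**What is borrowed.** The vector $q$ and inequality (1) below come from [2]. Inequality (2) is a discrete form of their scaling lemma. Scaling by powers of two and repeating lotteries both go back to [1]. Everything we use is proved below.

## 3. Proof of Theorem 1

Fix a Sybil-proof pricing $p$ and define
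$$q_i=\inf\left\{\frac{p(\lambda)}{x_i(\lambda)}\;:\;x_i(\lambda)>0\right\}.$$
(If infinite prices are allowed, items with $q_i=\infty$ are never sold and can be ignored.)

Fix a valuation $v$. Let $P=p(\lambda_v)$ be her payment under $p$, and let $U=v(\lambda_v)-P$ be her utility. For $\alpha>0$, let $r(\alpha)$ be her payment under the item pricing $\alpha q$, and let
$$u(\alpha)=\max_{T\subseteq[n]}\bigl(v(T)-\alpha q(T)\bigr)$$
be her utility under it. Note that $0\le u(\alpha)\le v([n])$.

**Low item prices are better for the buyer than $p$.** By definition, $q_i\,x_i(\lambda_v)\le P$ for every $i$. Summing over $i$ gives $\mathbb E_{S\sim\lambda_v}\,q(S)\le nP$. Her best set is at least as good as a random set drawn from $\lambda_v$, so
$$u(\alpha)\ \ge\ v(\lambda_v)-\alpha nP\ =\ U+(1-\alpha n)P.\tag{1}$$

**Lost utility is bounded by revenue.** If item prices rise by a factor $\beta\ge1$, she can still buy the same set. Hence
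$$u(\alpha)-u(\beta\alpha)\ \le\ (\beta-1)\,r(\alpha).\tag{2}$$

**St. Petersburg item prices are worse for the buyer than $p$.**

**Lemma 2.** *For every $c\ge1+\ln(2n)$,*
$$U\ \ge\ \sum_{j\ge1}2^{-j}\,u(2^jc).$$

*Proof.* For each item $i$, pick a lottery $\lambda_i$ with $x_i:=x_i(\lambda_i)>0$, and put $q_i'=p(\lambda_i)/x_i$.

An *attempt at $T$* is the basket containing $\lceil\ln(2n)/x_i\rceil\le c/x_i$ copies of $\lambda_i$ for each $i\in T$. It costs at most $c\,q'(T)$. It misses a given $i\in T$ with probability at most $(1-x_i)^{\ln(2n)/x_i}\le 1/(2n)$. So it delivers all of $T$ with probability at least $1/2$.

Adding an attempt at $T$ to a basket of expected value $a$ gives expected value at least $\frac12v(T)+\frac12a$. To see this, condition on the outcome $S$ of the old basket. By monotonicity, the new value is always at least $v(S)$, and with probability at least $1/2$ it is also at least $v(T)$.

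Let $T_j$ be a set attaining $u(2^jc)$. Start from the empty basket and add one attempt at each of $T_N,T_{N-1},\dots,T_1$. The resulting basket has expected value at least $\sum_{j=1}^N2^{-j}v(T_j)$. By (B),
$$U\ \ge\ \sum_{j=1}^N\Bigl(2^{-j}v(T_j)-c\,q'(T_j)\Bigr)\ =\ \sum_{j=1}^N2^{-j}\Bigl(v(T_j)-2^jc\,q'(T_j)\Bigr).$$
The lotteries $\lambda_i$ were arbitrary, so we may let $q'\to q$. The last bracket then becomes $u(2^jc)$. Finally, let $N\to\infty$. ∎

**Combining the inequalities.** Let $L=\lceil\log_2(2n)\rceil$, so that $2^L\ge2n\ge1+\ln(2n)$. Apply (1) with $\alpha=2^{-L}$, then Lemma 2 with $c=2^L$, and then telescope (2) with $\beta=2$:
$$\frac P2\ \le\ u(2^{-L})-U\ \le\ \sum_{j\ge1}2^{-j}\Bigl(u(2^{-L})-u(2^{L+j})\Bigr)\ \le\ \sum_{j\ge1}2^{-j}\sum_{k=-L}^{L+j-1}r(2^k).\tag{3}$$

The vector $q$ does not depend on $v$, so $\mathbb E_v\,r(2^k)\le\mathrm{SRev}$ for every $k$. All terms on the right of (3) are nonnegative, so we may take expectations term by term:
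$$\frac{\mathrm{Rev}(p)}2\ \le\ \sum_{j\ge1}2^{-j}(2L+j)\,\mathrm{SRev}\ =\ (2L+2)\,\mathrm{SRev}.$$
Since $L=\lceil\log_2n\rceil+1$, this proves Theorem 1. ∎

**The buyer-by-buyer guarantee.** For $k\ge-L$, the coefficient of $r(2^k)$ in (3) is $\min\{1,2^{L-k}\}$. These coefficients sum to $2L+2$. Suppose the seller posts the item prices $2^kq$ with probability $\min\{1,2^{L-k}\}/(2L+2)$. Then (3) says that every buyer pays at least $P/(4L+4)$ in expectation. This rule depends on $p$ and $n$, but not on $\mathcal D$.

## 4. The optimal leading constant

This section is not needed for Theorem 1. It uses the same three inequalities with smaller steps.

**Theorem 3.** *Let $c=1+\ln(2n)$. For every $\mathcal D$ and every Sybil-proof pricing $p$,*
$$\mathrm{Rev}(p)\ \le\ \frac{c}{c-1}\,\ln(4nc^2)\cdot\mathrm{SRev}.$$
*As $n\to\infty$, this factor is $\ln n+2\ln\ln n+O(1)$. No factor smaller than $H_n=\sum_{k=1}^n1/k>\ln n$ is valid, even for additive valuations.*

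*Proof of the upper bound.* We may assume $\mathrm{SRev}<\infty$. Given $0<a<b$, pass from $a$ to $b$ in $M$ steps of ratio $(b/a)^{1/M}$. Summing (2) over the steps and taking expectations gives
$$\mathbb E_v\bigl[u(a)-u(b)\bigr]\ \le\ M\bigl((b/a)^{1/M}-1\bigr)\,\mathrm{SRev}.$$
Letting $M\to\infty$, we obtain
$$\mathbb E_v\bigl[u(a)-u(b)\bigr]\ \le\ \ln(b/a)\,\mathrm{SRev}.\tag{4}$$

Inequality (1) with $\alpha=1/(nc)$, together with Lemma 2, gives
$$\Bigl(1-\frac1c\Bigr)P\ \le\ \sum_{j\ge1}2^{-j}\Bigl(u\bigl(\tfrac1{nc}\bigr)-u(2^jc)\Bigr).$$
The terms are nonnegative because $u$ is nonincreasing. Take expectations, apply (4), and use $\sum_{j\ge1}j2^{-j}=2$:
$$\Bigl(1-\frac1c\Bigr)\mathrm{Rev}(p)\ \le\ \sum_{j\ge1}2^{-j}\ln(2^jnc^2)\,\mathrm{SRev}\ =\ \ln(4nc^2)\,\mathrm{SRev}.$$

*Proof of the lower bound.* Logarithmic gaps between bundling and separate selling are well known [6]. We include an example for completeness.

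Choose $k\in[n]$ with probability $1/(kH_n)$, and then choose a uniformly random set of $k$ items. The buyer is additive. She values each chosen item at $1/k$ and every other item at $0$.

For each $k\in[n]$, a given item has value $1/k$ with probability $\frac1{kH_n}\cdot\frac kn=\frac1{nH_n}$. A price $t>0$ for that item can be accepted only when $k\le1/t$, so it earns at most $t\lfloor1/t\rfloor/(nH_n)\le1/(nH_n)$. Summing over the items gives $\mathrm{SRev}\le1/H_n$.

On the other hand, every buyer values $[n]$ at exactly $1$. For $0<\delta<1$, make the empty allocation free and charge $1-\delta$ for every other lottery. This pricing is Sybil-proof and earns $1-\delta$. Letting $\delta\to0$ completes the proof. ∎
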